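# Exact Complexity of Qualitative and Quantitative Termination Problems for Affine Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study affine probabilistic programs with angelic and demonic non-determinism. Chatterjee, Fu, Novotný and Hasheminezhad left gaps in the complexity of two questions about them:

1. deciding whether a linear ranking supermartingale exists, which they placed between NP and PSPACE;
2. approximating the expected termination time, given such a supermartingale with bounded differences, which they placed between PSPACE and 2EXPTIME. Their algorithm requires the angel to follow the supermartingale.

We close both gaps. Firstly, the existence problem is complete for the existential theory of the reals, even without probability or demonic choice. Secondly, their approximation problem is EXPSPACE-complete. Thirdly, we remove the restriction on the angel. Approximation then becomes 2EXPSPACE-complete if the supermartingale is supplied, and 3EXPSPACE-complete if it is only known to exist. Finally, without bounded differences, approximation is impossible.

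## 1 Introduction

**Probabilistic Programs.** A ranking supermartingale measures progress towards termination and must decrease in expectation at every step [8, 13]. The simplest ones are affine in the program variables. They are called *linear ranking-supermartingale maps* (LRSMs), and the affine programs that have one form the class LRApp [9].

**Qualitative and Quantitative Termination Questions.** The qualitative question is *realizability*: does a program have an LRSM with respect to a given invariant? A positive answer proves that the expected termination time is finite. The quantitative question is *expectation*: what is that time, up to a given error?

**Non-determinism.** Demonic choices are resolved against termination, and angelic choices in its favour. At an angelic choice, an LRSM need only decrease along one branch. Our main lower bounds exploit this freedom.

**Previous Results.** The closest work is that of Chatterjee, Fu, Novotný and Hasheminezhad [9].

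- *Realizability.* They give a polynomial-time algorithm for programs without angelic choice. In general they prove NP-hardness, and membership in PSPACE through quadratic constraints. Two recent preprints [18, 20] place the existential theory of the reals in the counting hierarchy, which would lower the upper bound accordingly. We do not use them.
- *Expectation.* For discrete programs with a given bounded LRSM, they prove PSPACE-hardness and give a 2EXPTIME algorithm. It optimizes only over angelic schedulers that always minimize the LRSM, and they note that such schedulers may be far from optimal.

We know of no other improvement of these bounds.

**Our Contributions.** Table 1 summarizes the results.

1. *Qualitative questions.* Realizability is ∃ℝ-complete (Theorem 1). It is therefore not in NP unless NP = ∃ℝ. We also construct angelic programs in LRApp whose runs are all doubly exponentially long.
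2. *Quantitative questions.* We determine the complexity of the expectation problem of [9] for each kind of non-determinism (Theorem 2). We also give algorithms for the true expected termination time, with no restriction on the angel, and prove matching lower bounds. All these lower bounds hold even for approximation within a constant factor.

| Question | No non-determinism | Demonic only | Angelic only, or both | Bounds in [9] |
|---|---|---|---|---|
| Realizability | PTIME [9] | PTIME [9] | **∃ℝ** | NP-hard, in PSPACE (angelic) |
| Expectation, angel follows the LRSM | **prBPEXP** | **EXPSPACE** | **EXPSPACE** | PSPACE-hard, in 2EXPTIME |
| Expectation, LRSM given | **prBPEXP** | **EXPSPACE** | **2EXPSPACE** | no algorithm for angelic programs |
| Expectation, LRSM not given | **prBPEXP** | **EXPSPACE** | **3EXPSPACE** | no algorithm for angelic programs |

*Table 1. Bold entries are completeness results proved here. The last three rows concern discrete programs with a bounded LRSM. Without boundedness they are undecidable.*

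## 2 Preliminaries

### 2.1 Affine Probabilistic Programs

We use the model of [9]. Programs have real variables and are built from `skip`, affine assignments, sequencing, `while` loops and conditionals. Assignments may involve random variables, which are sampled afresh at each step. A conditional branches on a guard, on `prob(p)`, on `angel` or on `demon`.

Guards are Boolean combinations of affine inequalities. As in [9], each guard and its negation are given in disjunctive normal form. A guard is *simple* if it is a conjunction or a disjunction of inequalities. All programs we construct have simple guards.

Constants, initial values and the means of random variables are rationals written in binary. A program is *discrete* if the joint distribution of its random variables is given as a finite table.

The set $L$ of *locations* has one element for each assignment, `skip` and test, and a terminal element $\ell_{\rm out}$ with a self-loop. One step executes one location. The test of a loop is its *head*, and the transition from the head into the body is its *entry transition*.

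A *configuration* is a pair $\gamma=(\ell,\mathbf x)$ of a location and a valuation, and $\gamma_0$ is the initial one. Angelic and demonic schedulers $\sigma,\pi$ resolve the choices as functions of the history. Let $T$ be the number of steps before $\ell_{\rm out}$ is reached, and put

$$\mathsf{ET}(P)=\inf_\sigma\sup_\pi \mathbb E^{\sigma,\pi}[T].$$

For a function $F$ on configurations, $\mathrm{Pre}\,F(\gamma)$ is the minimum of $F$ over the successors of $\gamma$ if $\gamma$ is angelic. It is the maximum if $\gamma$ is demonic, and the one-step expectation otherwise.

### 2.2 Linear Ranking Supermartingales

An *invariant* $I$ assigns a finite union of polyhedra to each location, and contains every configuration reachable under any choices. It is *inductive* if it is closed under successors.

An *LRSM* with respect to $I$ is a function $\eta$ on configurations, with constants $\epsilon\ge1$ and $K,K'\le-1$, such that:

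- **C1.** Each $\eta(\ell,\cdot)$ is affine.
- **C2.** $\eta\ge0$ on the non-terminal configurations of $I$.
- **C3.** $K'\le\eta\le K$ on the terminal configurations of $I$.
- **C4.** $\mathrm{Pre}\,\eta\le\eta-\epsilon$ on the non-terminal configurations of $I$.

In that case $\mathsf{ET}(P)\le(\eta(\gamma_0)-K')/\epsilon$ [9, Theorem 1].

A function $F$ is *bounded*, with *bound* $c\ge1$, if $|F(\gamma')-F(\gamma)|\le c$ whenever $\gamma,\gamma'$ lie in $I$ and $\gamma'$ is a successor of $\gamma$. As in [9], the word refers to differences, and both branches of an angelic choice count.

An angelic scheduler is *compatible* with $\eta$ if it always picks a successor minimizing $\eta$. We write $\mathsf{ET}_\eta(P)$ when the infimum in $\mathsf{ET}(P)$ is restricted to such schedulers.

### 2.3 Qualitative and Quantitative Questions

*Realizability* asks, given $P$ and $I$, whether there is an LRSM with respect to $I$.

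The expectation problems take a discrete program $P$, an invariant $I$ and a rational $\delta\in(0,1]$. They ask for a value up to additive error $\delta$.

- *Compatible problem.* A bounded LRSM $\eta$, its constants and its bound are also given in binary. The value is $\mathsf{ET}_\eta(P)$. This is the problem of [9].
- *Certified problem.* The input is the same, and the value is $\mathsf{ET}(P)$.
- *Uncertified problem.* It is only promised that a bounded LRSM with respect to $I$ exists. The value is $\mathsf{ET}(P)$.

We call such a problem *complete* for a class if two things hold. First, it can be solved within the resources of the class. Second, its *gap version* is hard for the class under polynomial-time many-one reductions. The gap version asks, for a binary integer $\theta\ge1$, whether the value is at most $\theta$ or at least $2\theta$.

Let $\exp_1(n)=2^n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$EXPSPACE allows space $\exp_k(\mathrm{poly})$. The class prBPEXP consists of the promise problems decidable with bounded error in randomized time $2^{\rm poly}$. These classes are closed under complement, so a reduction may send positive instances to either side of the gap.

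### 2.4 Results Used

The class ∃ℝ consists of the problems that reduce in polynomial time to the existential theory of the reals. Besides Farkas' lemma and Azuma's inequality, we use three results.

**Fact 1** ([22]; see [17, Section 3]). *Solvability over ℝ of a system of strict polynomial inequalities with integer coefficients is ∃ℝ-complete.*

**Fact 2** ([4]; see [17, Section 3]). *A satisfiable quantifier-free formula over the reals of length $s$ has a solution of norm at most $\exp_2(\mathrm{poly}(s))$.*

**Fact 3** ([16, 23]; see [1, Chapter 8]). *Every language in PSPACE has a polynomial-time public-coin interactive proof with perfect completeness and soundness error at most $1/8$.*

## 3 Constructing Programs in LRApp

Our reductions must produce programs that have LRSMs. The following notion lets us verify this without counting individual steps.

**Definition 1.** Let $I$ be an inductive invariant. A *potential* is a function $g$ on configurations, affine at each location, such that:

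- **P1.** $g\ge0$ on $I$, and $g(\ell_{\rm out},\cdot)=0$.
- **P2.** $\mathrm{Pre}\,g\le g$ on the non-terminal configurations of $I$.
- **P3.** Every entry transition taken from a configuration of $I$ lowers $g$ by at least $1$.

Delete the entry transitions and the terminal self-loop from the graph of locations. The remaining graph is acyclic. Let $d(\ell)$ be the length of a longest path from $\ell$ to $\ell_{\rm out}$ in it.

**Lemma 1.** *If $g$ is a potential, then $\eta=|L|\,g+d-1$ is an LRSM. If $g$ is bounded, so is $\eta$.*

The proof is in Appendix A.

**Flat loops.** Call a loop *flat* if its body is a possibly empty nest of conditionals whose innermost branches, the *leaves*, are sequences of non-random assignments. Each conditional must either test a guard or be an angelic choice between two leaves.

To *annotate* a flat loop by an affine function $\Lambda$, we set:

- $g=\Lambda$ at the head;
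- $g=\Lambda-1$ at each conditional;
- $g=\Lambda\circ F$ at each assignment, where $F$ is the combined effect of that assignment and the rest of its leaf.

Assignments then preserve $g$. Apart from the exit transition, P2 and P3 therefore follow from this *descent condition* on the invariant: at each angelic choice one of the two leaves lowers $\Lambda$ by at least $1$, and so does every leaf outside an angelic choice.

Non-negativity holds if $\Lambda\ge0$ at the head and $\Lambda\ge1$ at the conditionals. Indeed, $\Lambda\circ F$ is a value of $\Lambda$ at the head, because $I$ is inductive.

## 4 LRApp: Qualitative Analysis

**Theorem 1.**

1. *Realizability is ∃ℝ-complete.*
2. *Hardness holds for programs without probability or demonic choice, with an inductive invariant consisting of one bounded box per location. The positive instances have a bounded LRSM. The negative instances have no LRSM with respect to any invariant.*
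3. *If $P$ has an LRSM with respect to $I$, then $\mathsf{ET}(P)\le\exp_2(\mathrm{poly}(|P|+|I|))$. For every $n\ge2$ there are $P$ and $I$ of size $\mathrm{poly}(n)$, without probability or demonic choice, such that $P$ has a bounded LRSM and every run takes at least $2^{2^{n-1}}$ steps.*

*Discussion and organization.* Theorem 1 shows that the quadratic constraints of [9] cannot be avoided: they are as hard as arbitrary polynomial constraints. Section 4.1 gives the upper bounds, Section 4.2 the hardness, and Section 4.3 the slow programs.

### 4.1 Upper Bounds

The following encoding is essentially that of [9]. Appendix A gives a short proof in the form we need.

**Lemma 2.** *From $P$ and $I$ one can construct in polynomial time a system of quadratic constraints whose solutions project onto the LRSMs and their constants. It is linear if $P$ has no angelic choice. For discrete $P$, the same holds for bounded LRSMs together with their bounds.*

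So realizability is in ∃ℝ. By Fact 2, if an LRSM exists, then there is one whose coefficients and constants are at most doubly exponential in absolute value. This gives the upper bound in Theorem 1(3). For discrete programs, the same applies to bounded LRSMs and their bounds.

### 4.2 Lower Bound

*Key proof idea.* Let the two branches of an angelic choice depend on a parameter $t\in[0,1]$. Each branch makes progress on an interval of values of $t$. The two intervals cover $[0,1]$ exactly when one product of coefficients of the LRSM exceeds another.

We start from a normal form in the spirit of Shor's [24]. It is proved in Appendix A.

**Lemma 3.** *It is ∃ℝ-hard to decide the solvability of a system in unknowns $\alpha\in\mathbb R^n$ that consists of:*

- *the constraints $\alpha_i>0$ for all $i$;*
- *further constraints $\mathbf b\cdot\alpha>0$ with $\mathbf b\in\mathbb Z^n$;*
- *constraints $\alpha_a\alpha_b>\alpha_{a'}\alpha_{b'}$.*

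Fix such a system $S$ with $m$ constraints. To the $j$-th constraint we attach affine maps $\mathbf u_j,\mathbf v_j:[0,1]\to\mathbb R^n$. For a linear constraint $\mathbf b\cdot\alpha>0$, including the constraints $\alpha_i>0$, both maps are the constant $\mathbf b$. For a product constraint they are

$$\mathbf u_j(t)=(1-t)\,\mathbf e_a-t\,\mathbf e_{a'},\qquad \mathbf v_j(t)=t\,\mathbf e_b-(1-t)\,\mathbf e_{b'},$$

where $\mathbf e_i$ is the $i$-th unit vector.

**Lemma 4.** *A vector $\alpha$ solves $S$ if and only if*

$$\max\{\alpha\cdot\mathbf u_j(t),\ \alpha\cdot\mathbf v_j(t)\}>0\quad\text{for all }j\text{ and all }t\in[0,1].\tag{1}$$

*Proof.* This is immediate for the linear constraints, so we may assume that $\alpha$ is positive. For a product constraint,

$$\alpha\cdot\mathbf u_j(t)>0\iff t<\frac{\alpha_a}{\alpha_a+\alpha_{a'}},\qquad \alpha\cdot\mathbf v_j(t)>0\iff t>\frac{\alpha_{b'}}{\alpha_b+\alpha_{b'}}.$$

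Both thresholds lie in $(0,1)$. The two ranges cover $[0,1]$ exactly when the second threshold is smaller than the first, that is, when $\alpha_{a'}\alpha_{b'}<\alpha_a\alpha_b$. ∎

The program $P_S$ has variables $\mathbf x=(x_1,\dots,x_n)$, $s$ and $f$. Initially $\mathbf x=\mathbf 0$, $s=0$ and $f=1$.

```
while f ≥ 1 do
   if angel then f := 0
   else if angel then s := s/2 else s := (s+m)/2 fi fi
od;
while 0 ≤ x_1 ≤ 1 and ... and 0 ≤ x_n ≤ 1 do
   if s ≤ 1 then Q_1 else if s ≤ 2 then Q_2 ... else Q_m fi ... fi
od

Q_j:  if angel then x := x − u_j(s−j+1) else x := x − v_j(s−j+1) fi
```

Each vector assignment stands for $n$ scalar assignments.

Let $\Delta$ be an integer bounding the absolute values of all entries of all $\mathbf u_j(t)$ and $\mathbf v_j(t)$. The invariant $I_S$ is as follows.

- Everywhere, $0\le s\le m$ and $0\le f\le1$.
- In the first loop $\mathbf x=\mathbf 0$, and in its body $f=1$.
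- At the second head and at $\ell_{\rm out}$, $\mathbf x\in[-\Delta,1+\Delta]^n$.
- In the second body, coordinates not yet assigned in the current iteration lie in $[0,1]$. The others lie in $[-\Delta,1+\Delta]$.
- At the test $s\le j$ we have $s\ge j-1$, and in $Q_j$ we have $j-1\le s\le j$.

This invariant is inductive, and is a bounded box at each location. Both $P_S$ and $I_S$ are computable in polynomial time.

**Lemma 5.** *If $S$ is solvable, then $P_S$ has a bounded LRSM with respect to $I_S$. If $P_S$ has an LRSM with respect to any invariant, then $S$ is solvable.*

*Proof.* Let $\alpha$ solve $S$. By compactness of $[0,1]$, we can scale $\alpha$ so that every maximum in (1) is at least $1$. Choose $C$ so that $\Lambda=\alpha\cdot\mathbf x+C$ is at least $1$ on $[-\Delta,1+\Delta]^n$. Annotate the second loop by $\Lambda$. The descent condition is the scaled form of (1).

In the first loop, put $g=C$ at the outer angelic choice and at `f := 0`. Put $g=C+f$ at its other locations. The entry transition lowers $g$ from $C+1$ to $C$, and the outer choice has a branch of value $C$. The exit transition goes from $C+f$ to $\Lambda(\mathbf 0)=C$. All other steps of this loop preserve $g$.

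With $g(\ell_{\rm out},\cdot)=0$ we obtain a potential. It is bounded because $I_S$ is bounded. Lemma 1 gives the LRSM.

Conversely, let $\eta$ be an LRSM with respect to some invariant. At the second head, write $\eta=\alpha\cdot\mathbf x+\beta(s,f)$. The first loop can produce every value $s=mi/2^k$ with $0\le i<2^k$. These values are dense in $[0,m]$.

Take one of them with $j-1<s<j$, and put $t=s-j+1$. The configuration at the second head with this $s$, with $\mathbf x=\mathbf 0$ and with $f=0$ is reachable. Run one iteration from it, choosing a branch of $Q_j$ that minimizes $\eta$.

Every configuration on the way is reachable, so C4 applies at each step and $\eta$ falls by at least $1$. The variables $s$ and $f$ are unchanged, and $\mathbf x$ ends as $-\mathbf u_j(t)$ or $-\mathbf v_j(t)$. Hence the maximum in (1) is at least $1$ for a dense set of $t$. By continuity this holds for all $t\in[0,1]$, and Lemma 4 shows that $\alpha$ solves $S$. ∎

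This proves items 1 and 2 of Theorem 1.

### 4.3 Doubly Exponential Termination Time

We state the construction in a form that Section 5 can reuse.

**Definition 2.** An *$R$-delay* is a program $D$ without probability or demonic choice. It uses a variable $x$ and private variables with fixed initial values, and satisfies the following.

- **D1.** When started with $x\ge4$, every run takes at least $Rx/4$ steps.
- **D2.** It has an inductive invariant and a bounded potential. At the first location the invariant is $\{x\ge0\}\times J$, where $J$ is a bounded box containing the initial private values. The potential there is $\Lambda=Ax+\Lambda_0$, where $A\ge1$ and $\Lambda_0$ is an affine function of the private variables, non-negative on $J$.

For an integer $R\ge1$, the flat loop `while x ≥ 1 do x := x − 1/R od`, annotated by $\Lambda=Rx$, is an $R$-delay. We call it the *counter*. Its size is $O(\log R)$. Angelic choice allows a much larger $R$ at the same size.

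**Lemma 6.** *For every $n\ge2$, a $2^{2^{n-1}}$-delay and its invariant can be constructed in time $\mathrm{poly}(n)$.*

*Proof.* The private variables are $x_1,\dots,x_n$, initially $0$, and for each $i<n$ the variables $t_i$ and $k_i$, initially $1$ and $2^{i-1}$. The program first runs, for each $i=1,\dots,n-1$, the loop

```
while k_i ≥ 1 do k_i := k_i − 1; t_i := t_i/2 od
```

and then runs

```
while x ≥ 1 do
   if x_n ≥ 1 then x_n := x_n − 1
   else if x_{n−1} ≥ 1 then E_{n−1}
   ...
   else if x_1 ≥ 1 then E_1
   else x := x − 1/2; x_1 := x_1 + 1
   fi ... fi
od

E_i:  if angel then x_i := x_i − t_i; x_{i+1} := x_{i+1} + 1
      else x_i := x_i − 1; x := x + t_i fi
```

Let $J$ be the box $0\le x_i\le2$, $0\le t_i\le1$, $0\le k_i\le2^{i-1}$. The invariant is $\{x\ge0\}\times J$. Inside a loop body we add the outcomes of the tests of the current iteration, for those variables that have not been assigned since.

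This invariant is inductive. A variable is decremented only when it is at least $1$, and then by at most $1$. A variable $x_i$ is incremented only when it is below $1$.

*Condition D1.* Put $\varphi_i=2^{-2^{i-1}}$, so that $\varphi_1=1/2$ and $\varphi_{i+1}=\varphi_i^2$. The initial loops set $t_i=\varphi_i$. Consider

$$\Phi=x+\sum_{i=1}^n\varphi_ix_i.$$

The two leaves of $E_i$ change $\Phi$ by $-\varphi_i^2+\varphi_{i+1}=0$ and by $-\varphi_i+\varphi_i=0$. The last leaf changes it by $-1/2+\varphi_1=0$. The first leaf lowers it by $\varphi_n$.

Initially $\Phi=x$. On exit $\Phi<1+2\sum_i\varphi_i<3$. So for an initial value $x\ge4$, the number of iterations is at least $(x-3)/\varphi_n\ge x/(4\varphi_n)$, whatever the angel does.

*Condition D2.* Put $a_1=1/4$, $a_{i+1}=a_i^2/4$ and $A=1/a_n$. Annotate all the loops by

$$\Lambda=A\Big(x+\sum_{i=1}^n a_ix_i\Big)+\sum_{i<n}k_i.$$

Each initial loop lowers $\Lambda$ by $1$ per iteration. In the main loop, the first leaf lowers $\Lambda$ by $Aa_n=1$, and the last leaf lowers it by $A/4\ge1$.

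The leaves of $E_i$ lower $\Lambda$ by $A(t_ia_i-a_{i+1})$ and $A(a_i-t_i)$ respectively. If $t_i\ge a_i/2$, the first amount is at least $Aa_{i+1}\ge1$. Otherwise the second is at least $Aa_i/2\ge1$. So the descent condition holds for all $t_i\in[0,1]$. Also $\Lambda\ge0$ at every head, and $\Lambda\ge1$ at the conditionals, where $x\ge1$.

Every step except the final exit changes the potential by an affine function of the $t_i$, which is bounded. At the final exit $x<1$, so the drop from $\Lambda$ to $0$ is bounded too. ∎

We call this program $\mathrm{Clock}_n$. Starting it with $x=4$ and applying Lemma 1 completes the proof of Theorem 1.

**Remark.** Section 5 of the arXiv version of [9] computes the concentration bound $B_0=\eta(\gamma_0)/\epsilon+2$ and states that it is at most exponential. This fails for angelic programs. For $\mathrm{Clock}_n$, a compatible scheduler terminates within $\eta(\gamma_0)/\epsilon+1$ steps, so every LRSM gives $B_0>2^{2^{n-1}}$. The 2EXPTIME algorithm of [9] is unaffected, since it receives $\eta$ as input.

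## 5 LRApp: Quantitative Analysis

**Theorem 2.** *The following hold for discrete programs.*

1. *The compatible problem is EXPSPACE-complete. Hardness holds with only demonic non-determinism, and also with only angelic non-determinism.*
2. *The certified problem is 2EXPSPACE-complete, and the uncertified problem is 3EXPSPACE-complete. Hardness holds without demonic choice.*
3. *Without angelic choice, all three problems are EXPSPACE-complete. Without any non-determinism they are prBPEXP-complete. For deterministic programs they are EXPTIME-complete.*
4. *If the given LRSM need not be bounded, the gap version is undecidable, even without non-determinism.*

*Discussion and organization.* By item 2, the doubly exponential algorithm of [9] cannot be extended to unrestricted angels unless 2EXPTIME = 2EXPSPACE. Section 5.1 bounds the error made by truncating runs. Section 5.2 derives the algorithms, and Section 5.3 proves the lower bounds.

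### 5.1 Truncation Results on Termination Time

Fix a discrete program and an LRSM $\eta$ with bound $c$. Put $h=\eta-K'$, and let $h_0\ge h(\gamma_0)$. Then $h_0\ge1$ and $h\ge0$ on $I$. Also $\mathrm{Pre}\,h\le h-1$ on the non-terminal configurations of $I$.

Let $V_0=0$. Let $V_{n+1}=0$ at terminal configurations, and $V_{n+1}=1+\mathrm{Pre}\,V_n$ elsewhere. By backward induction, $V_N(\gamma_0)=\inf_\sigma\sup_\pi\mathbb E^{\sigma,\pi}[\min(T,N)]$. Define $V_N^\eta$ in the same way, with the angel restricted to compatible moves.

For compatible schedulers we use the concentration argument of [9].

**Lemma 7.** *If $N\ge2h_0$, then $0\le\mathsf{ET}_\eta(P)-V_N^\eta(\gamma_0)\le64c^2e^{-N/(32c^2)}$.*

*Proof.* Fix a compatible $\sigma$ and any $\pi$. Let $\gamma_n$ be the configuration after $n$ steps. Then $Y_n=h(\gamma_n)+\min(T,n)$ is a supermartingale with increments at most $2c$ in absolute value.

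If $n\ge2h_0$ and $T>n$, then $Y_n-Y_0\ge n/2$. Azuma's inequality [2] gives

$$\mathbb P(T>n)\le\exp\Big(-\frac{(n/2)^2}{2n(2c)^2}\Big)=e^{-n/(32c^2)}.$$

Now sum over $n\ge N$ in the identity $\mathbb E[T]-\mathbb E[\min(T,N)]=\sum_{n\ge N}\mathbb P(T>n)$, using $1-e^{-y}\ge y/2$ for $0\le y\le1$. The resulting bound does not depend on $\sigma$ or $\pi$. ∎

An unrestricted angel may let $\eta$ grow, so this argument does not apply to it. We obtain a polynomial rate instead. The proof adapts the weighted-norm analysis of stochastic shortest paths [7] to a contraction factor that changes with time.

**Lemma 8.** *For every $N$,*

$$0\le\mathsf{ET}(P)-V_N(\gamma_0)\le h_0\Big(1+\frac{cN}{h_0}\Big)^{-1/c}.$$

*Proof.* The first inequality holds because $\min(T,N)\le T$. For the second, let $v(\gamma)$ be the value of $\mathsf{ET}$ when the program starts in a reachable configuration $\gamma$. We need two properties of $v$.

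First, $v\le h$, by the bound in Section 2.2 applied with $\gamma$ as the initial configuration. So if $\gamma$ is reachable in $n$ steps, under any choices, then

$$v(\gamma)\le H_n:=h_0+cn.\tag{2}$$

Second, $v\le1+\mathrm{Pre}\,v$ at non-terminal configurations. Indeed, the angel can pick a best successor if it is her turn, and then play almost optimally from whichever successor is reached.

Put $\rho_n=\prod_{i=n}^{N-1}(1-1/H_i)\in[0,1]$. We claim that every $\gamma$ reachable in exactly $n\le N$ steps satisfies

$$V_{N-n}(\gamma)\ge(1-\rho_n)\,v(\gamma).$$

This is trivial if $n=N$ or $\gamma$ is terminal. Otherwise we use downward induction on $n$. Since $\mathrm{Pre}$ is monotone and commutes with non-negative scalars,

$$\begin{aligned}
V_{N-n}(\gamma)&\ge1+(1-\rho_{n+1})\,\mathrm{Pre}\,v(\gamma)\\
&\ge1+(1-\rho_{n+1})\,(v(\gamma)-1)\\
&=(1-\rho_{n+1})\,v(\gamma)+\rho_{n+1}\\
&\ge\Big(1-\rho_{n+1}+\frac{\rho_{n+1}}{H_n}\Big)v(\gamma)=(1-\rho_n)\,v(\gamma).
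\end{aligned}$$

The last inequality uses (2). Taking $n=0$ gives $\mathsf{ET}(P)-V_N(\gamma_0)\le\rho_0h_0$. Finally,

$$\rho_0\le\exp\Big(-\sum_{i<N}\frac1{h_0+ci}\Big)\le\exp\Big(-\int_0^N\frac{dy}{h_0+cy}\Big)=\Big(1+\frac{cN}{h_0}\Big)^{-1/c}.\qquad∎$$

### 5.2 Algorithms and Upper Bounds

Let $s$ be the size of the input. Both $V_N(\gamma_0)$ and $V_N^\eta(\gamma_0)$ can be computed exactly in space $\mathrm{poly}(N,s)$, by evaluating the recursion depth-first.

To see this, note that the recursion has depth $N$. Updates are affine, so a configuration reached within $N$ steps has $(N+1)\,\mathrm{poly}(s)$ bits. Each intermediate value lies in $[0,N]$, and its denominator divides the $N$-th power of a common denominator of the probabilities.

It remains to choose $N$.

*Compatible problem.* Here $h_0$, $c$ and $1/\delta$ are at most $2^{\mathrm{poly}(s)}$. By Lemma 7, some $N=2^{\mathrm{poly}(s)}$ suffices. This gives EXPSPACE.

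*Certified problem.* By Lemma 8, any $N\ge h_0(h_0/\delta)^c$ suffices. This number is doubly exponential, which gives 2EXPSPACE.

*Uncertified problem.* By Section 4.1, some bounded LRSM allows $h_0=c=\exp_2(q(s))$ for a fixed polynomial $q$. Lemma 8 then gives a triply exponential $N$, and hence 3EXPSPACE. The algorithm need not find the LRSM, because $V_N$ does not depend on it.

*No angelic choice.* By Lemma 2, linear programming finds a bounded LRSM in polynomial time. Moreover $\mathsf{ET}_\eta(P)=\mathsf{ET}(P)$. So the three problems are polynomial-time equivalent, and an exponential $N$ suffices.

*No non-determinism.* Choose an exponential $N$ with truncation error at most $\delta/2$. By Chebyshev's inequality, the mean of $O(N^2/\delta^2)$ samples of $\min(T,N)$ is within $\delta/2$ of $V_N(\gamma_0)$ with probability at least $9/10$. Rational probabilities are simulated by rejection sampling with fair coins, with negligible failure probability. This takes randomized exponential time. A deterministic program has $T\le h_0$ and can simply be run.

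### 5.3 Lower Bounds

**Game machines.** A *game machine* is a one-tape Turing machine with deterministic states, choice states and fair-coin states [21]. A choice or coin state only moves to one of two other states. The halting states $\mathit{acc}$ and $\mathit{rej}$ are idle. A *strategy* resolves the choices as a function of the history.

For a language $\mathcal L\in k\mathrm{EXPSPACE}$ there are a game machine $M$ and a polynomial $p$ such that, on every input $w$:

- all computations halt within $\exp_k(p(|w|))$ steps;
- if $w\in\mathcal L$, some strategy accepts with probability $1$;
- if $w\notin\mathcal L$, every strategy accepts with probability at most $1/8$.

Indeed, padding $w$ to the length of the space bound gives a language in PSPACE. The machine writes the padding and runs the protocol of Fact 3, with choice states playing the prover.

For each $M$ there is a loop-free program `STEP` that performs one step of $M$. It uses a state variable $q$ and two tape variables, whose initial values encode $w$ in $O(|w|)$ bits. A choice state becomes `if angel then q := q1 else q := q2 fi`, or the same with `demon`. Appendix B recalls this standard construction [15, 19]. Our invariants and potentials ignore these three variables.

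Below, $W$ denotes a sufficiently large integer that depends only on $M$, and $p$ abbreviates $p(|w|)$.

#### The compatible problem

**Lemma 9.** *The hardness claims of Theorem 2(1) and 2(3) hold.*

*Proof.* Let $M$ halt within $m_0=2^p$ steps, and put $T_0=W(m_0+1)$. Start the following program with $m=m_0$ and $r=4T_0$.

```
while m ≥ 1 do m := m − 1; STEP od;
if q = q* then while r ≥ 1 do r := r − 1 od else skip fi
```

The invariant is $0\le m\le m_0$ and $0\le r\le4T_0$, with $m\ge1$ and $r\ge1$ at the respective decrements. Let $g=m+r-1$ at the two decrements, and $g=m+r$ at the other non-terminal locations. This is a bounded potential, so Lemma 1 gives a bounded LRSM of polynomial size.

The two branches of any angelic choice in `STEP` have the same $g$ and the same $d$. Hence every angelic scheduler is compatible.

Fix the schedulers, and let $\beta$ be the probability that $M$ ends in state $q^*$. The iterations of the second loop take $8T_0$ steps in total, and everything else takes at most $T_0$. Thus

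$$8T_0\,\beta\le\mathbb E[T]\le T_0+8T_0\,\beta.$$

With $\theta=2T_0$, we get $\mathbb E[T]\le\theta$ if $\beta\le1/8$, and $\mathbb E[T]\ge2\theta$ if $\beta\ge7/8$.

For EXPSPACE, use the game machine above. Either give the choices to the demon and take $q^*=\mathit{acc}$, or give them to the angel and take $q^*=\mathit{rej}$. For prBPEXP, use a machine without choice states and with error at most $1/8$. For EXPTIME, use a deterministic machine. In these last two cases take $q^*=\mathit{acc}$. ∎

#### Unrestricted angels

*Key proof idea.* The angel may give up at any time and pay a penalty proportional to a variable $x$. This option alone supplies the LRSM. While she continues, the program simulates $M$ and increments $x$. Each time $x$ doubles, a fair coin may release her, as in the St. Petersburg game.

A simulation of length $2^\kappa$ then costs only $O(\kappa)$ expected steps. Its end is reached with probability about $2^{-\kappa}$. The penalty there is proportional to $2^\kappa$, so the outcome still shows in the expectation.

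Let $G\ge0$ be an integer and $D$ an $R$-delay. The program $P_{w,G,D}$ starts with $k=G$, $f=1$, $z=0$, $x=4$ and $y=8$. The choices in `STEP` are angelic.

```
while k ≥ 1 do k := k − 1; LOTTERY od;
while f ≥ 1 do
   if angel then f := 0                          (give up)
   else
      x := x + 1; STEP;
      if x ≥ y then y := 2y; LOTTERY else skip fi;
      if q = acc then z := 1; f := 0
      else if q = rej then f := 0 else skip fi fi
   fi
od;
if z ≥ 1 then while x ≥ 1 do x := x − 1 od else D fi

LOTTERY:  if prob(1/2) then z := 1; f := 0 else skip fi
```

A lottery is *won* if its first branch is taken, and *lost* otherwise. The first loop only scales the expectation down, so that the threshold $\theta$ can be written in binary.

**Lemma 10.** *The program $P_{w,G,D}$ has a bounded LRSM. Suppose that $M$ halts on $w$ within $2^\kappa$ steps, where $\kappa\ge1$ is an integer.*

1. *If some strategy accepts with probability $1$, then $\mathsf{ET}\le W(G+1+8\kappa\,2^{-G})$.*
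2. *If every strategy accepts with probability at most $1/8$, then $\mathsf{ET}\ge R\,2^{-G-1}$.*

*Proof.* *The LRSM.* Inside $D$, use the invariant and potential of D2. At the other non-terminal locations, require $x\ge0$, $0\le k\le G$ and $0\le f\le1$, and require the private variables of $D$ to lie in $J$. In addition, require:

- $k\ge1$ at `k := k − 1`;
- $f=1$ at the give-up choice and at its two successors;
- $x\ge1$ at `x := x − 1`.

Put no constraint at $\ell_{\rm out}$. This invariant is inductive.

Let $\Gamma=\Lambda+k+f$, with $\Lambda$ and $A$ as in D2. At the non-terminal locations outside $D$, define $g$ as follows.

| Location | $g$ |
|---|---|
| `k := k − 1`, the give-up choice, and its branch `f := 0` | $\Gamma-1$ |
| `x := x + 1` | $\Gamma+A$ |
| `x := x − 1` | $\Gamma-A$ |
| all others | $\Gamma$ |

These values are non-negative on the invariant. The three entry transitions lower $g$ by $1$, $1$ and $A$. The give-up choice has one branch that preserves $g$, and one that raises it by $A+1$.

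Every other step outside $D$ either preserves $g$ or is one of the following.

- An assignment `f := 0` lowers $g$ by at most $1$.
- Entering $D$ lowers $g$ by $k+f\le G+1$.
- The exit to $\ell_{\rm out}$ lowers $g$ by $\Gamma$, which is bounded there because $x<1$.

So $g$ is a bounded potential, and Lemma 1 applies.

*Item 1.* Let the angel follow the accepting strategy and never give up. Then every run leaves the second loop with $z=1$, so $D$ is never entered. Let $Z\le2^\kappa$ be the number of iterations of the second loop. Since $x\le4+Z$ at its exit, $T\le W(G+1+Z)$.

The $j$-th lottery of the second loop is played when $x$ reaches $4\cdot2^j$. So $Z>i$ requires losing the $G$ initial lotteries and $\lfloor\log_2((i+4)/4)\rfloor$ further ones. Hence $\mathbb P(Z>i)\le2^{-G}\cdot8/(i+4)$, and

$$\mathbb E[Z]\le2^{-G}\sum_{i=0}^{2^\kappa-1}\frac8{i+4}\le8\cdot2^{-G}\ln\Big(1+\frac{2^\kappa}3\Big)\le8\kappa\,2^{-G}.$$

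*Item 2.* Fix any angelic scheduler $\sigma$. Let $\widetilde{\mathbb P}$ be the law of the run under $\sigma$ when every lottery is forced to be lost.

Under $\widetilde{\mathbb P}$, the history is determined by the coins of $M$. So $\sigma$ induces a strategy of $M$, which we extend arbitrarily after the angel gives up. The second loop ends within $2^\kappa$ iterations, and it sets $z=1$ only if $M$ accepts. Therefore $D$ is entered with $\widetilde{\mathbb P}$-probability at least $7/8$.

Let $\omega$ be a finite path that ends on first entering $D$. It has lost the $G$ initial lotteries and some number $j$ of lotteries in the second loop. Its true probability is thus $2^{-G-j}\,\widetilde{\mathbb P}(\omega)$.

At the end of $\omega$ we have $x\ge4\cdot2^j$. By D1, every continuation takes at least $R\,2^j$ steps. Distinct paths $\omega$ define disjoint events, so

$$\mathbb E^\sigma[T]\ge\sum_\omega2^{-G-j}\,\widetilde{\mathbb P}(\omega)\cdot R\,2^j\ge\tfrac78\,R\,2^{-G}.\qquad∎$$

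*Proof of hardness in Theorem 2(2).* For $\mathcal L\in2\mathrm{EXPSPACE}$ we can take $\kappa=2^p$. Put $G=0$ and $\theta=W(1+8\kappa)$, and let $D$ be the counter with $R=4\theta$. The program, the invariant and the LRSM have polynomially many bits and are computable in polynomial time. A bound $c$ can be found by linear programming. By Lemma 10, $\mathsf{ET}\le\theta$ if $w\in\mathcal L$, and $\mathsf{ET}\ge2\theta$ otherwise. So the certified problem is 2EXPSPACE-hard.

For $\mathcal L\in3\mathrm{EXPSPACE}$ we can take $\kappa=2^{2^p}$. Put $G=2^p$ and $\theta=W(G+9)$, and let $D=\mathrm{Clock}_{p+2}$. Then $\kappa\,2^{-G}=1$ and $R=2^{2G}$. Neither $\kappa$ nor $R$ occurs in the program or the invariant, so both are computable in polynomial time.

If $w\in\mathcal L$, then $\mathsf{ET}\le\theta$. Otherwise $\mathsf{ET}\ge2^{G-1}$, which is at least $2\theta$ once a suitable constant has been added to $p$. So the uncertified problem is 3EXPSPACE-hard. ∎

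#### Unbounded LRSMs

**Lemma 11.** *Theorem 2(4) holds.*

*Proof.* Let $M$ be a deterministic machine with an undecidable halting problem and a non-halting initial state. Start the following program with $f=1$ and $x=W$.

```
while f ≥ 1 do
   STEP;
   if prob(1/2) then x := 2x else x := 0; f := 0 fi;
   if M has halted then f := 0 else skip fi
od;
while x ≥ 1 do x := x − 1 od
```

The invariant is $x\ge0$ and $0\le f\le1$. In addition, $f=1$ in `STEP`, at the coin and at its two successors; $x=0$ directly after `x := 0`; and $x\ge1$ at the final decrement.

The following function is a potential.

- It is $x+1$ in `STEP` and at the coin.
- It is $2x+2$ at `x := 2x`, and $0$ at both assignments of the other branch.
- It is $x+2f-1$ at the final decrement.
- It is $x+2f$ at all other non-terminal locations.

Lemma 1 turns it into an explicit LRSM.

If $M$ does not halt, the first loop runs twice on average and ends with $x=0$. So $\mathsf{ET}\le W$. If $M$ halts after $n$ steps, then with probability $2^{-n}$ the first loop ends with $x=2^nW$. The second loop then takes at least $2^{n+1}W$ steps, so $\mathsf{ET}\ge2W$. Take $\theta=W$. ∎

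Section 5.2 and the lower bounds above together prove Theorem 2.

## 6 Related Work

Ranking supermartingales for programs were developed in [8, 13]. The model, the problems, the quadratic encoding and the method of unfolding up to a concentration bound all come from [9]. Tail bounds under other difference conditions appear in [10].

For non-probabilistic linear loops, the existence of a linear ranking function is decidable in polynomial time over the rationals and is coNP-complete over the integers [6]. It becomes harder when preconditions are taken into account [5]. Recent work on polynomial reachability games reduces the synthesis of ranking certificates to the existential theory of the reals [11]. Theorem 1 gives a converse for the affine certificates of [9].

Kaminski, Katoen and Matheja [14] classify questions about expected values and termination of general probabilistic programs in the arithmetical hierarchy. Lemma 11 uses the familiar idea of offsetting a small probability by a long run, and shows that uncomputability persists when an LRSM is supplied. The complexity of finite-horizon value iteration on finite Markov decision processes is studied in [3].

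Two further ingredients are known techniques. Interactive proofs were used to show hardness of approximating stochastic games in [12]. Repeated squaring is the usual source of doubly exponential solutions to real constraints (see [17]). Lemma 6 turns it into a lower bound on the length of actual runs.

## 7 Conclusion and Future Work

We have matched the upper and lower bounds for LRSM realizability and for the expectation problem of [9]. With angelic choice, the latter becomes one exponential harder if the angel may ignore the given LRSM, and one more if the LRSM is withheld.

Two questions remain. Our ∃ℝ-hardness proof uses an unbounded number of program variables, and we do not know the complexity of realizability for a fixed number. Our approximation algorithms, like that of [9], are limited to discrete programs, and it would be useful to extend them to continuous distributions.

## A Proofs for Sections 3 and 4

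**Proof of Lemma 1.** We have $d(\ell_{\rm out})=0$, and $1\le d(\ell)\le|L|-1$ at all other locations. So C1–C3 hold with $K=K'=-1$. We check C4 with $\epsilon=1$.

Every transition from a non-terminal location, other than an entry transition, lowers $d$ by at least $1$. At a configuration where no entry transition is enabled, P2 therefore gives

$$\mathrm{Pre}\,\eta\le|L|\,\mathrm{Pre}\,g+d-2\le\eta-1.$$

If an entry transition is enabled, it is the only enabled transition. By P3, the next value of $\eta$ is at most $|L|(g-1)+|L|-2=|L|\,g-2$, while the current value is at least $|L|\,g$.

Finally, a bound $c$ for $g$ gives the bound $|L|(c+1)$ for $\eta$. ∎

**Proof of Lemma 2.** The unknowns include the coefficients of $\eta$ and the constants $\epsilon,K,K'$. Split each condition according to the polyhedra of $I$ and the disjuncts of the guards. Discard empty polyhedra by linear programming.

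Apart from C4 at angelic locations, each condition then says that $F\le0$ on a known non-empty polyhedron $H$. Here $F$ is an affine function whose coefficients are linear in the unknowns. By continuity, we may replace $H$ by its closure. Farkas' lemma turns the condition into linear constraints with new multipliers.

At an angelic location $\ell$ with successors $\ell_1,\ell_2$, the condition is $\min(F_1,F_2)\le0$ on $H$, where $F_i=\eta(\ell_i,\cdot)-\eta(\ell,\cdot)+\epsilon$. It says that the convex set $(F_1,F_2)(H)\subseteq\mathbb R^2$ misses the open positive quadrant. By the separation theorem, this holds if and only if some $\mu\in[0,1]$ satisfies

$$\mu F_1+(1-\mu)F_2\le0\quad\text{on }H.$$

Add one unknown $\mu$ for each pair $(\ell,H)$ and apply Farkas' lemma. The resulting constraints are quadratic.

For boundedness, add an unknown $c\ge1$. Fix a transition, a disjunct of its guard, a value of the random variables, and polyhedra $H,H'$ of $I$ at its source and target. The valuations in $H$ that satisfy the disjunct and are mapped into $H'$ form a known polyhedron. On it, the change of $\eta$ must lie in $[-c,c]$. These are polynomially many conditions of the first kind. ∎

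**Proof of Lemma 3.** We reduce from the problem in Fact 1. Let the system be $p_1>0,\dots,p_r>0$. Write each variable as the difference of two positive variables.

We build a circuit with gates $+$ and $\times$, whose inputs are these positive variables and the constant $1$. Each intermediate result is represented by a pair of nodes whose difference it is, using the rules

$$(a,b)+(a',b')=(a+a',\,b+b'),\qquad (a,b)(a',b')=(aa'+bb',\,ab'+ba'),$$

together with $-(a,b)=(b,a)$ and $1=(1+1,\,1)$. Integer coefficients are built by doubling and adding. In polynomial time we obtain nodes $p_j^+,p_j^-$ with $p_j=p_j^+-p_j^-$. All nodes take positive values.

Introduce a positive unknown $\alpha_0$, and positive unknowns $\underline g,\overline g$ for each node $g$. For an input variable, $\underline g$ and $\overline g$ are the same unknown. For the constant $1$, both are $\alpha_0$. Impose the following constraints.

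- For $g=g_1+g_2$: $\ \underline g<\underline g_1+\underline g_2$ and $\overline g>\overline g_1+\overline g_2$.
- For $g=g_1g_2$: $\ \underline g\,\alpha_0<\underline g_1\,\underline g_2$ and $\overline g\,\alpha_0>\overline g_1\,\overline g_2$.
- For each $j$: $\ \underline{p_j^+}>\overline{p_j^-}$.

This system has the required form. It is homogeneous, so any solution can be scaled to have $\alpha_0=1$. Induction over the circuit then shows that the true value of each node $g$ lies in $[\underline g,\overline g]$. Hence every $p_j$ is positive.

Conversely, take a solution of the original system and a number $\zeta\in(0,1)$. Set $\alpha_0=1$ and give the inputs their values. For each gate $g=g_1\circ g_2$, put

$$\underline g=(1-\zeta)\,(\underline g_1\circ\underline g_2),\qquad \overline g=(1+\zeta)\,(\overline g_1\circ\overline g_2).$$

The gate constraints hold. As $\zeta\to0$, both numbers tend to the true value of $g$. So the remaining constraints hold for small $\zeta$. ∎

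## B Details of Section 5

**The program `STEP`.** Number the states of $M$ by integers, and the tape symbols by $0,\dots,b-1$, with $0$ as the blank. The variable $q$ holds the state. The variable $\mathit{right}\in[0,1)$ has as its base-$b$ digits the symbols from the head rightwards. The variable $\mathit{left}\in[0,1)$ has as its digits the symbols to the left of the head, nearest first.

Both expansions are finite. So the leading digit of either variable is at least $a$ exactly when the variable is at least $a/b$. A fixed nest of single-inequality tests therefore determines the state and both leading digits.

In a deterministic state, the branch reached updates $q$, rewrites the scanned symbol and moves the head. This is done by removing and prepending digits. Removing a leading digit $a$ from a variable $u$ is `u := b*u − a`, and prepending it is `u := (u + a)/b`.

In a choice or coin state, the branch assigns one of two values to $q$ under `angel`, `demon` or `prob(1/2)`, as appropriate. In a halting state it is `skip`. The resulting program is loop-free and depends only on $M$.
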